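\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}

\newcommand{\F}{\mathbb{F}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\GL}{\mathit{GL}}
\newcommand{\SL}{\mathit{SL}}
\newcommand{\PGL}{\mathit{PGL}}
\newcommand{\PSL}{\mathit{PSL}}
\newcommand{\PSU}{\mathit{PSU}}
\newcommand{\Sp}{\mathit{Sp}}
\newcommand{\PSp}{\mathit{PSp}}
\newcommand{\Sz}{\mathit{Sz}}
\newcommand{\Suz}{\mathit{Suz}}
\newcommand{\gen}[1]{\langle#1\rangle}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Outdiag}{Outdiag}

\numberwithin{table}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Defi}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
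\newenvironment{enuma}{\begin{enumerate}[\rm(a)]}{\end{enumerate}}

\title[Modules for simple fusion systems]{Modules for simple fusion systems
over $p$-groups with abelian subgroup of index $p$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime. Craven, Oliver and Semeraro listed the modules which
occur as an essential, elementary abelian subgroup of index $p$ in a simple
fusion system. We give a short proof of their classification, based on an
inductive bound for the dimension. The proof still depends on the
classification of finite simple groups. It also shows that one module, of
dimension $12$ for $2{\cdot}G_2(4)$ at the prime $13$, must be added to the
list.
\end{abstract}

\maketitle

A saturated fusion system over a finite $p$-group $S$ is a category modelled
on the conjugation maps between subgroups of a Sylow $p$-subgroup of a finite
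group; see \cite{AKO}. Suppose that $p$ is odd and that $S$ has exactly one
abelian subgroup $A$ of index $p$. The simple fusion systems $\mathcal F$ over
$S$ were determined by Oliver \cite{O} when $A$ is not essential, by Craven,
Oliver and Semeraro \cite{COS} when $A$ is essential and elementary abelian,
and by Oliver and Ruiz \cite{OR} in the remaining case. In the second of these
papers, Theorem 2.8 and Corollary 2.10 turn the problem into one about the
group $G=\Aut_{\mathcal F}(A)$ and the $\F_pG$-module $V=A$. Its main result,
Theorem 4.1, lists the pairs $(G,V)$, and takes Sections 3--11 to prove.

Here we give a much shorter proof of that result (Theorem \ref{t:main}). Our
statement differs in one respect: the list in \cite{COS} omits the
$12$-dimensional module for $2{\cdot}G_2(4)$ over $\F_{13}$, which does
satisfy the hypotheses (Example \ref{ex:G24}). The passage from fusion systems
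to modules is neither used in the proof nor reproved.

The group $G$ has a Sylow $p$-subgroup $\U=\gen{x}$ of order $p$, and $x$ has
just one non-trivial Jordan block on $V$. The hypotheses also provide an
element $g$ which induces a generator of $\Aut(\U)$ and has known eigenvalues.
In \cite{COS}, these eigenvalues are used at the end, to shorten a list. Our
strategy is to use $g$ from the start, in three ways.
\begin{itemize}
\item Subgroups generated by conjugates of $\gen{x,g}$ inherit the hypotheses.
Adding one conjugate at a time gives $\dim V\le3p-1$ by induction, before
anything is known about the structure of $G$ (Lemma \ref{l:3p}). This replaces
the generation theorems for simple groups, and the theory of regular elements
and $d$-tori.
\item Counting eigenvalues bounds $p$ for all groups of Lie type at once
(Lemma \ref{l:automizer}). A single inequality then leaves only finitely many
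of them, and no Jordan form has to be computed by machine.
\item The eigenvalues of $g$ show directly that a non-simple module of
dimension greater than $p$ comes from $\GL_2(p)$ (Lemma \ref{l:submodule}).
\end{itemize}
In addition, Clifford theory and Jordan's theorem take the place of
Aschbacher's theorem and of the classification of primitive groups containing
a $p$-cycle. Like \cite{COS}, we rely on the classification of finite simple
groups, on the standard lower bounds for their representation degrees, and on
published tables for finitely many of them.

Several ingredients come from \cite{COS}, and are proved again here: Lemma
\ref{l:weights}, most of Lemma \ref{l:local}, and the self-duality argument in
Proposition \ref{p:nonsimple} (see Lemmas 1.11, 3.4 and 3.11 and Propositions
3.7 and 3.13 there). So do the ideas of intersecting fixed spaces of conjugate
subgroups, and of comparing automizers with degree bounds. The treatment of
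extraspecial groups is in the style of Hall and Higman \cite{HH}. The closest
later work is that of Craven \cite{Cr}, who completed the classification of
irreducible groups containing a $p$-element with one non-trivial Jordan block;
groups of larger $p$-rank are studied in \cite{GLPSB}. Linear groups of degree
less than $p$ were classified by Blau and Zhang \cite{BZ}, and quasisimple ones
of degree at most $2p$ by Guralnick, Herzig and Tiep \cite{GHT}, whose handling
of the alternating groups is similar to ours. None of these classifications is
used below.

Throughout, $p$ is an odd prime, $V$ is an $\F_p$-vector space of dimension
$n$, $\ov V=\ov\F_p\otimes V$, and $\Lambda\cong C_{p-1}$ is the group of
scalars in $\GL(V)$. We write $X/Y$ for a uniserial module with top $X$ and
socle $Y$, and similarly for longer ones. The \emph{natural module} for $A_m$
is the non-trivial composition factor of the permutation module. Extensions of
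simple groups are named as in \cite{Atlas}.

\section{Background}

We collect the general results which will be needed. The first is the Green
correspondence for a Sylow subgroup of prime order.

\begin{Thm}[{\cite[\S3.12]{Be}}] \label{t:green}
Let $G$ have a Sylow $p$-subgroup $\U$ of order $p$, and let $M$ be a
$G$-module over a field of characteristic $p$. Then $M$ is projective if and
only if it is free over $\U$. If $M$ is indecomposable, then in a
decomposition of $M|_{N_G(\U)}$ into indecomposables, at most one summand is
non-projective.
\end{Thm}

\begin{Lem} \label{l:weights}
Let $x,h\in\GL(M)$, where $x$ is a single unipotent Jordan block and
$hxh^{-1}=x^r$. If $h$ acts on $M/(x-1)M$ as $\alpha$, then it acts on
$(x-1)^iM/(x-1)^{i+1}M$ as $\alpha r^i$.
\end{Lem}

\begin{proof}
We have $h(x-1)h^{-1}=x^r-1\equiv r(x-1)$ modulo $(x-1)^2$.
\end{proof}

\begin{Lem} \label{l:tensor}
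Let $x_1\in\GL(X)$ and $x_2\in\GL(Y)$ be unipotent, where $X$ and $Y$ have
dimension at least $2$. If $x=x_1\otimes x_2$ has exactly one non-trivial
Jordan block, then $x_1$ and $x_2$ are single blocks of size $2$, and the
fixed space of $x$ has dimension $2$.
\end{Lem}

\begin{proof}
If $x_2=1$, then each block of $x_1$ is repeated in $x$. So $x_2\ne1$, and
each block of $x_1$ contributes a summand on which $x$ is non-trivial. Hence
$x_1$ is a single block, and by symmetry so is $x_2$. Let their sizes be
$a\le b$. The fixed space of $x$ has dimension $a$, and $(x-1)^{a+b-1}=0$. So
the rank $ab-a$ of $x-1$ is at most $a+b-2$; that is, $(a-1)(b-2)\le0$.
\end{proof}

\begin{Prop}[{\cite[\S\S3, 7]{Al}}] \label{p:SL2}
Let $p\ge5$. The simple $\F_p\SL_2(p)$-modules are the modules
$V_i=\Sym^{i-1}(\F_p^2)$ for $1\le i\le p$, and $V_p$ is projective. The
projective covers of $V_1$ and $V_{p-1}$ are $V_1/V_{p-2}/V_1$ and
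$V_{p-1}/V_2/V_{p-1}$. For $2\le i\le p-2$, that of $V_i$ has top and socle
$V_i$, and middle layer $V_{p-1-i}\oplus V_{p+1-i}$.
\end{Prop}

\begin{Prop} \label{p:known}
\begin{enuma}
\item If $L$ is a non-abelian simple group of order prime to $p$, then
$\Out(L)$ has a normal $p$-complement.
\item If $m\ge17$, then every non-trivial irreducible projective
representation of $A_m$ in characteristic $p$, other than the natural module,
has dimension greater than $3m$.
\end{enuma}
\end{Prop}

\begin{proof}
\textbf{(a)} If $L$ is alternating or sporadic, then $\Out(L)$ is a $2$-group.
If $L$ is of Lie type, then $\Out(L)=\Outdiag(L)\rtimes\Phi\Gamma$, where
$\Phi$ is central in $\Phi\Gamma$, and each prime dividing $|\Outdiag(L)|$ or
$|\Phi\Gamma/\Phi|$ divides $|L|$ \cite[Theorem 2.5.12]{GLS}.

\textbf{(b)} By theorems of James and Wagner \cite[Propositions 5.3.5 and
5.3.6]{KL}, the dimension exceeds $m(m-5)/4$ for a representation of $A_m$,
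and is at least $2^{\lfloor(m-b-1)/2\rfloor}$ for a faithful one of
$2{\cdot}A_m$, where $b$ is the sum of the binary digits of $m$.
\end{proof}

Conjugacy classes, centralizer orders, automorphisms and character values of
individual simple groups are taken from \cite{Atlas} and \cite{JLPW}. Their
representations of small degree are taken from \cite{JLPW}, from \cite{Ja}, and
from the tables in \cite{HM}, which cover all degrees up to $250$ outside the
defining characteristic.

\section{Representation-theoretic preliminaries}

\begin{Defi} \label{d:adm}
A pair $(G,V)$ with $G\le\GL(V)$ is \emph{admissible} if the following hold.
\begin{enumerate}
\item[(A1)] $G$ has a non-normal Sylow $p$-subgroup $\U=\gen{x}$ of order $p$.
\item[(A2)] $V$ is indecomposable, and $x$ has exactly one non-trivial Jordan
block. Thus $Z_0=C_V(\U)\cap[\U,V]$ is a line.
\item[(A3)] There is a $p'$-element $g\in G$ with $gxg^{-1}=x^s$, where $s$
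generates $\F_p^\times$. If $n>p$, then $g$ is also required to act trivially
on $C_V(\U)/Z_0$, and as $s^t$ on $Z_0$ for some $t\in\{0,-1\}$.
\end{enumerate}
\end{Defi}

Every pair covered by \cite[Theorem 4.1]{COS} is admissible, with $n\ge3$.
Indeed, (A1), (A2) and $n\ge3$ are among its hypotheses. Each alternative in
\cite[Corollary 2.10(d)]{COS} implies, in the notation used there, that
$\mu_V(G^\vee)$ contains $\Delta_0$ or $\Delta_{-1}$. This says that some
element of $G$ acts as in (A3), and we take its $p'$-part.

If $(G,V)$ is admissible, then so is $(G\Lambda,V)$. If moreover $n=2$, then
$G$ contains two distinct groups of transvections and hence $\SL_2(p)$, and
$G\Lambda=\GL_2(p)$ by (A3).

For the rest of this section, $(G,V)$ is admissible, and
$N=N_G(\U)=\U\rtimes H$ with $g\in H$. Recall that $G=O^{p'}(G)N$ by the
Frattini argument.

\begin{Lem} \label{l:local}
\begin{enuma}
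\item If $\U\le G_0\trianglelefteq G$, then $V|_{G_0}$ is absolutely
indecomposable, and is absolutely simple if $V$ is simple.
\item We have $V|_N=J\oplus T$, where $J$ is a single Jordan block for $x$ and
$\U$ acts trivially on $T$. If $n\le p$, then $T=0$. If $n>p$, then
$\dim J=p$, $T$ is absolutely simple, and $g$ acts trivially on $T$.
\item If $\Lambda\le G$, then $C_G(\U)=\U\times\Lambda\times D$ for a subgroup
$D$ such that $D=1$ if $n\le p$, and $|D|>(n-p)^2$ if $n\ge p+2$.
\item If $n=p+1$, then the Brauer character $\chi$ of $V$ satisfies
$\chi(g)=1+\varepsilon^t$, where $\varepsilon$ is a primitive $(p-1)$-st root
of unity.
\end{enuma}
\end{Lem}

\begin{proof}
\textbf{(a)} Since $G/G_0$ is a $p'$-group, $V$ is a summand of a module
induced from an indecomposable $G_0$-module. So the indecomposable summands of
$V|_{G_0}$ are conjugate under $G=G_0N$, and $\U$ acts non-trivially on each.
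By (A2) there is only one. The local ring $\End_{G_0}(V)$ acts on the line
$Z_0$, so its residue field is $\F_p$. This proves the first claim, and the
second follows by Clifford's theorem.

\textbf{(b)} Let $T$ be an $H$-invariant complement to $Z_0$ in $C_V(\U)$, and
let $J$ be the $\U$-submodule generated by an $H$-invariant line complementary
to $C_V(\U)+[\U,V]$. Then $V=J\oplus T$. If $T\ne0$, then Theorem
\ref{t:green}, applied to $\ov V$, shows that $J$ is projective and that
$\ov T$ is indecomposable. Hence $\dim J=p$, $n>p$, and $\ov T$ is simple since
$N/\U$ is a $p'$-group. Finally, $T\cong C_V(\U)/Z_0$.

\textbf{(c)} By Lemma \ref{l:weights}, the $p'$-group $C_H(\U)$ acts on $J$ by
scalars. So it equals $\Lambda\times D$, where $D$ is its kernel on $J$, and
$D=1$ if $T=0$. If $T\ne0$, then since $H=\Lambda D\gen{g}$, (b) shows that $T$
is absolutely simple for $D$. Hence $|D|\ge1+(\dim T)^2$ when $\dim T\ge2$.

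\textbf{(d)} By Lemma \ref{l:weights}, the eigenvalues of $g$ on $J$ are the
elements of $\F_p^\times$, with $s^t$ repeated. On $T$, the eigenvalue is $1$.
\end{proof}

\begin{Lem} \label{l:submodule}
Assume that $n>p$, and let $0\ne W<V$ be a submodule. Then $n=p+1$, and $W$
and $V/W$ are simple, of dimensions $p-1$ and $2$. Each is a single Jordan
block for $x$.
\end{Lem}

\begin{proof}
Suppose first that $W\ge T$, so that $W=(W\cap J)\oplus T$ with
$\dim(W\cap J)<p$. If $\U$ acts trivially on $W$, then so does $O^{p'}(G)$,
and $T'=T$ is a $G$-submodule. Otherwise, Theorem \ref{t:green} and the
Krull--Schmidt theorem give $W=W'\oplus T'$ as $G$-modules, with
$T'|_N\cong T$; here $Z_0\le[\U,W]\le W'$. In both cases $T'\cap J=0$, so
$V/T'$ is free over $\U$, hence projective. This contradicts (A2). Thus
$W\ngeq T$. The same argument applies to $V^*$, since it did not use $g$, and
shows that $W\nleq J$.

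As $T$ is simple, $W$ therefore projects injectively into $J$ and surjectively
onto $T$. So $W$ is a single Jordan block, of size $i\le p$ say, whose top is
$T$ and whose socle is isomorphic to $Z_0$. In particular, $\dim T=1$. By Lemma
\ref{l:weights}, $s^{i-1}=s^t$, so $i\in\{1,p-1,p\}$. If $i=1$ then $V/W$ is
projective, and if $i=p$ then $W$ is projective; either would make $V$
decomposable. So every proper non-zero submodule has dimension $p-1$. Finally,
$V/W$ is a quotient of $J$ as an $N$-module.
\end{proof}

The next lemma is the inductive step.

\begin{Lem} \label{l:3p}
Assume that each admissible pair of dimension less than $n$ has dimension at
most $2p-1$. Then $n\le3p-1$.
\end{Lem}

\begin{proof}
We may assume that $n\ge p+2$, so that $V$ is simple by Lemma
\ref{l:submodule}. Set $F=\gen{x,g}$. By Lemma \ref{l:local}(b), $V|_F$ is the
sum of $J$ and a trivial module, so $C_V(F)$ has codimension at most $p$.

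Among the subgroups $K\ge F$ which are generated by conjugates of $F$ and
satisfy $C_V(K)\ne0$, choose a maximal one. The normal closure of $F$ fixes no
non-zero vector, so some conjugate $F'$ of $F$ is not contained in $K$. By
maximality, $C_V(K)\cap C_V(F')=0$. It thus suffices to show that $C_V(K)$ has
codimension at most $2p-1$.

Write $V|_K=W\oplus W'$, where $W$ is indecomposable and $\U$ acts trivially
on $W'$. Then all Sylow $p$-subgroups of $K$ act trivially on $W'$. By the
Krull--Schmidt theorem and the description of $V|_F$, so does each conjugate
of $F$ in $K$. Hence $W'\le C_V(K)$, $K$ acts faithfully on $W$, and $W|_F$ is
isomorphic to the sum of $J$ and a trivial module.

If $K\le N$, then $\dim W=p$. Otherwise $(K,W)$ is admissible. In that case
$W\ne V$, for else $V|_K$ would be simple by Lemma \ref{l:submodule}, whereas
$C_V(K)\ne0$. So $\dim W\le2p-1$ by assumption.
\end{proof}

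\section{The modules which occur}

In the rows of Table \ref{tbl:main} with an entry $G_0$, the group $\ov G$ is
defined as in \cite{COS}: $\ov G/G_0$ is a Hall $p'$-subgroup of
$N_{\GL(V)}(G_0)/G_0$. When $V$ is simple, $\ov G$ is the whole normalizer, and
$\ov G/\Lambda$ is the stabilizer in $\Aut(G_0)$ of the isomorphism class of
$V$. We write $\ov G=\Lambda.X$ when this stabilizer is $X$. The further
columns of \cite[Table 4.1]{COS}, which describe the resulting fusion systems,
play no part in the theorem and are not reproduced.

\begin{Thm} \label{t:main}
Let $(G,V)$ be an admissible pair with $n\ge3$. Then one of the following
holds.
\begin{enuma}
\item The image of $G$ in $\PGL(V)$ is not almost simple, and $G\le\ov G$ for
a pair $(\ov G,V)$ in one of the first three rows of Table \ref{tbl:main}.
\item The image of $G$ in $\PGL(V)$ is almost simple, and $G_0\le G\le\ov G$
for a triple $(G_0,\ov G,V)$ in one of the other rows.
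\end{enuma}
\end{Thm}

\begin{table}[ht]
\small
\[ \renewcommand{\arraystretch}{1.2}
\begin{array}{|c|c|c|c|} \hline
p & G_0 & V\text{, or its dimension} & \ov G \\\hline\hline
\text{any} & - & p\le n\le2p-1,\ \text{monomial} & C_{p-1}\wr S_n \\
3 & - & 2/2 & \GL_2(3) \\
5 & - & 4 & (C_4\circ2^{1+4}).S_6 \\\hline
\ge5 & \SL_2(p)\text{ or }\PSL_2(p) & V_i\ (i\ge3),\ \ V_i/V_{p-1-i}, &
\GL_2(p)\text{ or} \\
 & & V_1/V_{p-2}/V_1,\ \ V_2/V_{p-1} & \Lambda\times\PGL_2(p) \\\hline
\ge5 & A_p & W,\ \ \F_p/W,\ \ W/\F_p,\ \ \F_p/W/\F_p & \Lambda\times S_p \\
\text{any} & A_m\ (p<m<2p,\ m\ge5) & W & \Lambda\times S_m \\\hline
5 & 2{\cdot}A_6 & 4 & \Lambda.S_6 \\
5 & \PSU_4(2)\cong W(E_6)' & 6 & \Lambda.(\PSU_4(2){:}2) \\
5,7 & \Sp_6(2)\cong W(E_7)' & 7 & \Lambda\times G_0 \\
7 & 2{\cdot}A_7 & 4 & \Lambda.S_7 \\
7 & 6{\cdot}\PSL_3(4) & 6 & \Lambda.(\PSL_3(4).2_1) \\
7 & 6_1{\cdot}\PSU_4(3) & 6 & \Lambda.(\PSU_4(3).2_2) \\
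7 & \PSU_3(3) & 6,\ 7 & \Lambda.(\PSU_3(3){:}2) \\
7 & \SL_2(8) & 7 & \Lambda.(\SL_2(8){:}3) \\
7 & 2{\cdot}\Omega_8^+(2)\cong W(E_8)' & 8 & \Lambda.(\Omega_8^+(2){:}2) \\
11 & J_1 & 7 & \Lambda\times G_0 \\
11 & \PSU_5(2) & 10 & \Lambda.(\PSU_5(2){:}2) \\
11 & 2{\cdot}M_{12} & 10\ \text{(two modules)} & \Lambda.(M_{12}{:}2) \\
11 & 2{\cdot}M_{22} & 10\ \text{(two modules)} & \Lambda.(M_{22}{:}2) \\
13 & \PSU_3(4) & 12 & \Lambda.(\PSU_3(4){:}4) \\
13 & 2{\cdot}G_2(4) & 12 & \Lambda.(G_2(4){:}2) \\\hline
\end{array} \]
\caption{Here $W$ is the natural module, and $\F_p/W/\F_p$ the permutation
module. Modules are counted up to automorphisms of $G_0$.}
\label{tbl:main}
\end{table}

\begin{proof}
Replacing $G$ by $G\Lambda$ changes neither its image in $\PGL(V)$ nor its
layer $E(G)$, so assume that $\Lambda\le G$. We use induction on $n$. All
modules in the table have dimension at most $2p-1$, so $n\le3p-1$ by Lemma
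\ref{l:3p}.

Suppose that $V$ is simple. By Proposition \ref{p:reduction}, either (a) holds,
or $G/\Lambda$ is almost simple with socle of order divisible by $p$. In the
latter case, Propositions \ref{p:finite}, \ref{p:small} and \ref{p:PSL2} give
(b). If $V$ is not simple, apply Propositions \ref{p:nonsimple} and
\ref{p:PSL2}.
\end{proof}

The last row of Table \ref{tbl:main} is not in \cite{COS}, so we check that it
is needed.

\begin{Ex} \label{ex:G24}
Let $p=13$. The group $G_0=2{\cdot}G_2(4)$ has a unique irreducible Brauer
character of degree $12$. It is rational, and so is afforded by an
$\F_{13}G_0$-module $V$. Set $G=N_{\GL(V)}(G_0)$. By uniqueness, every
automorphism of $G_0$ is induced by an element of $G$, so
$G/\Lambda\cong G_2(4){:}2$. The Sylow $13$-normalizer in this group is
$13{:}12$ \cite{Atlas}. Hence (A1) and (A3) hold, and $N/\U$ is abelian.

Since $n<p$, $\ov V|_N$ is indecomposable by Theorem \ref{t:green}. An
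indecomposable module for a group with a normal cyclic Sylow $p$-subgroup is
uniserial \cite[\S6]{Al}. So $\ov V/[\U,\ov V]$ is a simple $N/\U$-module, and
has dimension $1$. Thus $x$ is a single Jordan block, and $(G,V)$ is
admissible.

The pair also meets all conditions of \cite[Corollary 2.10]{COS}. Conditions
(a)--(c) hold because $V$ is simple and $x$ is a single block. Condition (d.1)
holds because this block has size $p-1$, $G^\vee=N$, and $\Lambda\gen{g}$ maps
onto $\Delta$. By that corollary, $(G,V)$ arises from a simple fusion system
over a group of order $13^{13}$.

In the proof of \cite[Proposition 11.1]{COS}, this module is discarded because
its extensions to $2{\cdot}G_2(4).2$ need the field $\F_{169}$. That shows only
that $G$ has no subgroup of this shape; it does not exclude $G$ itself, whose
centre has order $12$.
\end{Ex}

\section{Reduction to the almost simple case}

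In this section and the next two, $(G,V)$ is admissible, $\Lambda\le G$, $V$ is
simple, and $3\le n\le3p-1$. Note that $O_p(G)=1$, and that $\ov V$ is simple
by Lemma \ref{l:local}(a).

\begin{Lem} \label{l:monomial}
Let $A$ be a normal $p'$-subgroup of $G$ such that $\ov V|_A$ is not
homogeneous. Then $A$ is abelian, $p\le n\le2p-1$, and $G\le C_{p-1}\wr S_n$.
\end{Lem}

\begin{proof}
The group $G$ is transitive on the set $\Omega$ of homogeneous components. If
$\U$ fixed each of them, then so would $O^{p'}(G)$, and $N$ would be transitive
on $\Omega$. This is impossible, as $\U$ would act non-trivially on just one
component. Now a regular $\U$-orbit of components of dimension $d$ contributes
$d$ Jordan blocks of size $p$. So the components are lines, $A$ is abelian, and
$x$ is a $p$-cycle on $\Omega$.

The Frobenius map of $\ov\F_p$ permutes $\Omega$ and commutes with $G$. On the
support of $x$, it centralizes the affine group induced by $\gen{x,g}$, and so
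acts trivially. By transitivity it fixes all of $\Omega$. Hence the lines are
defined over $\F_p$, and $G\le C_{p-1}\wr S_n$.

If $G$ were imprimitive on $\Omega$, then the $p$-cycle $x$ would be supported
in one block, and would commute on $\Omega$ with a conjugate supported in
another. Since $p^2\nmid|G|$, the action is primitive. If $n\ge2p\ge p+3$, then
$G$ induces at least $A_n$ by Jordan's theorem \cite[Theorem 13.9]{Wi}, and
again $p^2$ divides $|G|$.
\end{proof}

\begin{Prop} \label{p:reduction}
One of the following holds.
\begin{enuma}
\item $G_0=E(G)$ is quasisimple, $\U\le G_0$, and $C_G(G_0)=\Lambda$.
\item $p\le n\le2p-1$ and $G\le C_{p-1}\wr S_n$.
\item $p=5$, $n=4$, and $G$ has an absolutely irreducible normal subgroup
$R\cong C_4\circ2^{1+4}$. Thus $G\le R.S_6$.
\end{enuma}
In cases {\rm(b)} and {\rm(c)}, $G/\Lambda$ has a non-trivial abelian normal
subgroup.
\end{Prop}

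\begin{proof}
If $O_{p'}(G)=\Lambda$, then $F(G)=\Lambda$, and each component of $G$ has
order divisible by $p$. So there is exactly one component, and (a) holds.

Otherwise, choose a minimal normal subgroup $R/\Lambda$ of $G/\Lambda$ of order
prime to $p$. By Lemma \ref{l:monomial}, we may assume that $\ov V$ is
homogeneous for every normal $p'$-subgroup. In particular, $Z(R)=\Lambda$. The
simple constituent of $\ov V|_R$ is Galois invariant, and hence is defined over
$\F_p$. So $V=X\otimes Y$, where $R$ is absolutely irreducible on $X$ and
trivial on $Y$, and $G\le\GL(X)\circ\GL(Y)$. After rescaling the factors,
$x=x_1\otimes x_2$ with $x_1$ and $x_2$ unipotent.

\smallskip\noindent\textbf{Case 1:} Assume that $\dim Y>1$. By Lemmas
\ref{l:tensor} and \ref{l:local}(b), $n=4>p$, so $p=3$, and $x_1,x_2\ne1$.
Hence
\[ \text{$G$ normalizes $E=Q_8\circ Q_8\le\GL_4(3)$, and
$C_{E/\Lambda}(\U)=1$.} \tag{$*$} \]
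We claim that $(*)$ implies (b). The group $\Out(E)\cong S_3\wr C_2$ has a
normal Sylow $3$-subgroup, so $\U E\trianglelefteq GE$, with quotient a
$2$-group. In particular, $G$ is solvable. The elementary abelian subgroups of
order $8$ in $E$ correspond to the six isomorphisms between the two factors
$Q_8/\Lambda$, and exactly three of them are $\U$-invariant. The $2$-group
$GE/\U E$ fixes one of these three, say $A$. Now apply Lemma \ref{l:monomial}
to the admissible pair $(GA,V)$.

\smallskip\noindent\textbf{Case 2:} Assume that $V=X$ and that $R/\Lambda$ is
non-abelian. Then $V$ is a tensor product of modules for the $k$ components of
$R$. Each has dimension at least $2$, and at least $3$ if $p=3$, since
$\GL_2(3)$ is solvable. If $\U$ were intransitive on the components, then as in
Case 1, we would have $p=3$ and a factor of dimension $2$. So $k=1$ or $k=p$,
and $k=p$ would give $n>3p-1$. Thus $L=R/\Lambda$ is simple, and $G/R$ embeds
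in $\Out(L)$. By Proposition \ref{p:known}(a), $G$ has a quotient of order $p$.
This is impossible, since $x$ is conjugate to $x^s$.

\smallskip\noindent\textbf{Case 3:} Assume that $V=X$ and that $R/\Lambda$ is
an elementary abelian $r$-group. The lines $\F_py$, for $y\Lambda\in
R/\Lambda$, span $\End(V)$. Under conjugation they afford distinct characters
of $R$, as $Z(R)=\Lambda$. So $\End(V)$ is their direct sum, and
$n^2=|R/\Lambda|$. As a $\U$-module, $\End(V)$ is therefore the sum of a free
module and a trivial module of dimension $e=|C_{R/\Lambda}(\U)|$.

If $n\le p$, then $e=1$ by Lemma \ref{l:local}(c) and coprime action. Since $x$
is a single block, $n=\dim\End_\U(V)=1+(n^2-1)/p$, and so $n=p-1$. If $n>p$,
then $e=(n-p)^2$ by Lemma \ref{l:local}(b). As $n$ and $n-p$ are both powers of
$r\ne p$, we get $n=p+1$ and $e=1$.

In both cases $n$ is even, so $n=2^k$ and $R/\Lambda\cong\F_2^{2k}$. On this
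space, $x$ does not have $1$ as an eigenvalue. Over $\ov\F_2$, the element $g$
permutes its $p-1$ eigenspaces cyclically, so $p-1$ divides $2k$. Hence
$2^k\le p+1\le2k+2$, and $(p,n)$ is $(3,4)$, $(5,4)$ or $(7,8)$.

If $p=3$, then $R$ is extraspecial. It is not of minus type, since $\U$ would
fix one of the five singular points. So $(*)$ holds with $E=R$. If $p=5$, then
squaring defines a $\U$-invariant homomorphism $R/\Lambda\to\Lambda/\Lambda^2$,
which is trivial as $e=1$. So $R\cong C_4\circ2^{1+4}$, and (c) holds. If
$p=7$, then the six eigenspaces are lines, so $|C_{R/\Lambda}(g)|\le2$. Thus
$g$ fixes at most two of the lines $\F_py$, and its Brauer character on
$\End(V)$ gives $|\chi(g)|^2\le2$. But $|\chi(g)|^2\in\{3,4\}$ by Lemma
\ref{l:local}(d).
\end{proof}

\section{Reduction to finitely many simple groups}

In this section and the next, we are in case (a) of Proposition
\ref{p:reduction}. Set $L=G_0/Z(G_0)$, so that $L\le G/\Lambda\le\Aut(L)$.
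Let $l$ be the least dimension of a non-trivial projective representation of
$L$ in characteristic $p$, and set $c=|C_{\Aut(L)}(x)|/p$. By Lemma
\ref{l:local}(a,c), $V|_{G_0}$ is absolutely simple, and
\begin{enumerate}[\rm(1)]
\item $p$ divides $|L|$ exactly once, and the generators of $\U$ are conjugate
in $\Aut(L)$;
\item $l\le n\le3p-1$;
\item either $n\le p+1$, or $(n-p)^2<c$.
\end{enumerate}

\begin{Lem} \label{l:automizer}
Let $L\ne{}^2F_4(2)'$ be of Lie type in characteristic different from $p$. Let
$d$ be the dimension of a non-trivial module for the associated simply
connected algebraic group, and let $\iota$ be the index in $\Aut(L)$ of the
group of inner-diagonal automorphisms. Then $p-1\le d\iota$, and hence
$l\le3d\iota+2$.
\end{Lem}

\begin{proof}
As $\U$ is cyclic, the Schur multiplier of $L$ has order prime to $p$. So $x$
has a unique lift $\hat x$ of order $p$ in the universal version of $L$.
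Inner-diagonal automorphisms are induced by conjugation in the algebraic group.
If one of them sends $x$ to $x^r$, then $\zeta\mapsto\zeta^r$ therefore
permutes the non-trivial eigenvalues of $\hat x$ on the given module. The group
of all such $r\in\F_p^\times$ acts freely on this non-empty set, so its order
is at most $d$. By (1), its index in $\F_p^\times$ is at most $\iota$. The last
claim follows from (2).
\end{proof}

\begin{table}[ht]
\footnotesize
\[ \renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c|c|c|} \hline
L & l\ge & d\iota\le & \text{groups left} \\\hline\hline
\PSL_2(q) & (q-1)/(2,q-1) & 2f & q=7,8,11,13,16,17,25,27,32 \\
\PSL_m(q),\ m\ge3 & q^{m-1}-1 & 2mf & (3,3),(3,4),(4,3),(5,2),(6,2) \\
\PSU_m(q),\ m\ge3 & (q^m-q)/(q+1) & 2mf & (3,3),(3,4),(3,5),(3,8),(4,2), \\
 & & & (4,3),(5,2),(6,2),(7,2) \\
\PSp_{2m}(q),\ q\text{ odd} & (q^m-1)/2 & 2mf & \PSp_4(5),\ \PSp_6(3) \\
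\Sp_{2m}(q),\ q\text{ even} & q^{m-1}(q^{m-1}-1)(q-1)/2 &
2mf\ (8f\text{ for }\Sp_4) & \Sp_4(4),\ \Sp_6(2) \\
\Omega_{2m+1}(q),\ m\ge3,\ q\text{ odd} & q^{m-1}(q^{m-1}-1) & (2m+1)f &
\Omega_7(3) \\
P\Omega_{2m}^\pm(q),\ m\ge4 & (q^{m-1}+1)(q^{m-2}-1) &
4mf\ (48f\text{ for }P\Omega_8^+) & \Omega_8^\pm(2) \\\hline
\Sz(q) & (q-1)\sqrt{q/2} & 4f & \Sz(8) \\
{}^2G_2(q) & q(q-1) & 7f & - \\
G_2(q) & q(q^2-1) & 14f & G_2(3),\ G_2(4) \\
{}^3D_4(q) & q^3(q^2-1) & 24f & {}^3D_4(2) \\
{}^2F_4(q) & q^4(q-1)\sqrt{q/2} & 26f & {}^2F_4(2)' \\
F_4(q) & q^6(q^2-1) & 52f & F_4(2) \\
E_6^\pm(q),\ E_7(q),\ E_8(q) & q^9(q^2-1) & 248f & - \\\hline
\end{array} \]
\caption{Groups of Lie type. Here $q$ is the $f$-th power of a prime, and the
pairs are $(m,q)$. Alternating groups are omitted, and isomorphic groups are
listed once.}
\label{tbl:lie}
\end{table}

\begin{Prop} \label{p:finite}
Either $L\cong\PSL_2(p)$; or $G_0\cong A_m$ with $p\le m<2p$, and $V$ is the
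natural module; or $(L,p)$ appears in Table \ref{tbl:small}.
\end{Prop}

\begin{proof}
\textbf{Case 1:} Let $L=A_m$, so that $p\le m<2p$, and assume that $V$ is not
the natural module. By (2) and Proposition \ref{p:known}(b), $m\le16$. All
pairs with $m\le9$ appear in Table \ref{tbl:small}. If $10\le m\le16$, then
$p\ge7$, and by \cite{HM} the only modules satisfying (2) are spin modules:
$n=16$ with $m\in\{10,11\}$, or $n=32$ with $m\in\{12,13\}$ and $p\ge11$. Since
$c=(m-p)!$, none of them satisfies (3).

\smallskip\noindent\textbf{Case 2:} Let $L$ be of Lie type or sporadic, and not
alternating. If $L$ is of Lie type in characteristic $p$, then
$L\cong\PSL_2(p)$ by (1). In other characteristics, the second column of Table
\ref{tbl:lie} gives the bounds of Landazuri, Seitz and Zalesskii \cite{LS,SZ}
(see \cite[Table 5.3.A]{KL}), sometimes weakened. They hold for all groups
outside the last column. That column consists of the exceptions to these
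bounds, together with the groups for which the bound is at most $3d\iota+2$. By
Lemma \ref{l:automizer}, $L$ is one of these groups or is sporadic.

For $\PSL_6(2)$ and $\PSU_7(2)$, (1) and Lemma \ref{l:automizer} give $p=5$ and
$p\le11$, respectively, and the bounds in the table contradict (2). For the
other groups, we read off the primes satisfying (1), and the numbers $c$, from
\cite{Atlas}, and the numbers $l$ from \cite{HM,Ja}. Each pair which satisfies
(1) and has $l\le3p-1$ appears in Table \ref{tbl:fail} or in Table
\ref{tbl:small}. Those in Table \ref{tbl:fail} have $l\ge p+2$ and
$(l-p)^2\ge c$, contrary to (3).
\end{proof}

\begin{table}[ht]
\small
\[ \renewcommand{\arraystretch}{1.15}
\begin{array}{|cccc|cccc|cccc|} \hline
L&p&l&c & L&p&l&c & L&p&l&c \\\hline\hline
\PSL_2(11)&3&5&4 & \PSp_6(3)&7&13&4 & M_{22}&5&10&2 \\
\PSL_2(13)&3&6&4 & \Sz(8)&5&8&3 & M_{24}&11&23&1 \\
\PSL_2(27)&7&13&4 & \Sz(8)&7&14&1 & \mathit{HS}&11&22&1 \\
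\PSL_2(32)&11&31&3 & G_2(3)&7&14&2 & \Suz&7&12&24 \\
\PSU_3(5)&7&20&3 & G_2(4)&7&12&6 & \mathit{Co}_2&11&23&1 \\
\PSU_3(8)&19&56&3 & {}^3D_4(2)&13&26&1 & \mathit{Co}_1&11&24&6 \\
\PSU_5(2)&5&10&6 & {}^2F_4(2)'&13&26&1 & \mathit{Co}_1&13&24&12 \\
\PSU_6(2)&11&21&3 & M_{11}&5&10&1 & \mathit{Ru}&13&28&4 \\
\PSp_6(3)&5&13&48 & M_{12}&5&10&4 & &&& \\\hline
\end{array} \]
\caption{Pairs excluded by condition (3)}
\label{tbl:fail}
\end{table}

\section{The remaining simple groups}

For each remaining pair $(L,p)$, Table \ref{tbl:small} lists the dimensions of
all non-trivial absolutely simple modules for covers of $L$ which satisfy (3),
apart from natural modules for alternating groups \cite{HM,JLPW}. A subscript
gives $|Z(G_0)|$ when this is not $1$. One entry may stand for several modules.

\begin{table}[ht]
\small
\[ \renewcommand{\arraystretch}{1.12}
\begin{array}{|c|c|c||c|c|c||c|} \hline
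p & L & c & \text{I} & \text{II} & \text{III} & \text{left} \\\hline\hline
3 & A_5 & 2 & 2_2,\ 3\ [\sqrt5] &&& \\
 & \PSL_2(7) & 2 & 3,\ 4_2\ [\sqrt{-7}] &&& \\\hline
5 & A_6 & 2 & 3_3,\ 6_3,\ 6_6 &&& 4_2 \\
 & A_7 & 2 & 3_3,\ 6_3,\ 6_6;\ \ 4_2\ [\sqrt{-7}] &&& \\
 & A_8 & 6 &&&& \\
 & A_9 & 24 &&&& (8_2) \\
 & \PSL_3(4) & 6 & 6_6 &&& \\
 & \PSU_4(2) & 2 & 4_2,\ 5\ [\sqrt{-3}] &&& 6 \\
 & \PSU_4(3) & 8 & 6_6 &&& \\
 & \Sp_6(2) & 6 &&&& 7 \\\hline
7 & A_7 & 1 && 6_3,\ 6_6 && 4_2 \\
 & A_8 & 1 &&& 8_2 & \\
 & A_9 & 2 &&& 8_2 & \\
 & \PSL_2(8) & 1 & 7\ [\zeta_9+\zeta_9^{-1}] && 8 & 7 \\
 & \PSL_3(4) & 6 & 8_4 &&& 6_6 \\
 & \PSU_3(3) & 1 & 7\ [\sqrt{-1}] &&& 6,\ 7 \\
 & \PSU_4(3) & 4 &&&& 6_6 \\
 & \Sp_6(2) & 1 &&& 8_2 & 7 \\
 & \Omega_8^+(2) & 6 &&&& 8_2 \\
 & J_2 & 2 & 6_2\ [\sqrt5] &&& \\\hline
11 & \PSU_5(2) & 1 & 11\ [\sqrt{-3}] &&& 10 \\
 & M_{12} & 1 && 11 & 12_2 & 10_2 \\
 & M_{22} & 1 &&&& 10_2 \\
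 & J_1 & 1 &&&& 7 \\
 & \Suz & 2 & 12_6 &&& \\\hline
13 & \PSU_3(4) & 1 & 13\ [\zeta_5] &&& 12 \\
 & \Sz(8) & 1 &&& 14 & \\
 & G_2(3) & 1 &&& 14 & \\
 & G_2(4) & 1 &&&& 12_2 \\
 & \Suz & 1 && 12_6 && \\\hline
17 & \Sp_4(4) & 1 &&& 18 & \\\hline
19 & J_3 & 1 && 18_3 && \\\hline
\end{array} \]
\caption{Modules satisfying (1)--(3); $\zeta_k$ is a primitive $k$-th root of
unity}
\label{tbl:small}
\end{table}

\begin{Prop} \label{p:small}
If $(L,p)$ appears in Table \ref{tbl:small}, then $(G_0,V)$ appears in Table
\ref{tbl:main}.
\end{Prop}

\begin{proof}
The modules in column I are not defined over $\F_p$. Either $|Z(G_0)|$ does not
divide $p-1$, or the character involves the irrationality in brackets, which
does not lie in $\F_p$.

For the modules in column II, $|\Out(L)|=2$, and the outer automorphism does not
fix $V$: it inverts $Z(G_0)$, or it exchanges the two modules for $M_{12}$. So
$G/\Lambda=L$. But $L$ has two classes of elements of order $p$, contrary to
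(A3).

For the modules in column III, $n=p+1$ and $p\ge7$. So
$|\chi(g)|=|1+\varepsilon^t|\notin\{0,1\}$ by Lemma \ref{l:local}(d). By (A3)
and since $G$ stabilizes $V$, the group $G/\Lambda$ is, in the order of the
table,
\[ S_8,\quad A_9,\quad \PSL_2(8){:}3,\quad \Sp_6(2),\quad M_{12}{:}2,\quad
\Sz(8){:}3,\quad G_2(3){:}2,\quad \Sp_4(4){:}4. \]
In each of these, the Sylow $p$-normalizer is $p{:}(p-1)$, and $g\Lambda$
generates a complement. The character of degree $p+1$ vanishes on such
elements, except for $\Sz(8){:}3$, where its value is a root of unity
\cite{Atlas}. Scalar factors do not change $|\chi(g)|$, so this is a
contradiction.

If $G_0=2{\cdot}A_9$ and $p=5$, then $C_G(\U)$ contains
$2{\cdot}A_4\cong\SL_2(3)$, whose commutator subgroup contains the scalar $-1$.
This is impossible, since $\Lambda$ is a direct factor of $C_G(\U)$ by Lemma
\ref{l:local}(c).

The other entries in the last column are those in the last part of Table
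\ref{tbl:main}. Their stabilizers in $\Aut(G_0)$ are as recorded there
\cite{Atlas,JLPW}.
\end{proof}

\section{$\PSL_2(p)$ and the non-simple modules}

In this section, $(G,V)$ is admissible, $\Lambda\le G$, and $n\ge3$.

\begin{Lem} \label{l:factor}
Assume that $V$ is not simple.
\begin{enuma}
\item A normal $p'$-subgroup of $G$ which acts trivially on some composition
factor of $V$ is trivial.
\item The group $\U$ acts non-trivially on some composition factor. For each
such factor $W$, $G$ acts faithfully on $W$, $(G,W)$ is admissible, and
$\dim W<p$.
\end{enuma}
\end{Lem}

\begin{proof}
For such a subgroup $K$, we have $V=C_V(K)\oplus[K,V]$ with $C_V(K)\ne0$. This
proves (a). If $\U$ acted trivially on all composition factors, then
$O^{p'}(G)$ would be a $p$-group, contrary to (A1). If $\U$ acts non-trivially
on $W$, then $C_G(W)$ is a $p'$-group, and is trivial by (a). Finally, $W$ is a
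single Jordan block of size less than $p$, by Lemma \ref{l:local}(b) or Lemma
\ref{l:submodule}.
\end{proof}

\begin{Prop} \label{p:PSL2}
If $p\ge5$ and $G/\Lambda$ is almost simple with socle $\PSL_2(p)$, then $V$
and $G=\ov G$ are as in the fourth row of Table \ref{tbl:main}.
\end{Prop}

\begin{proof}
The group $G_0=E(G)$ is $\SL_2(p)$ or $\PSL_2(p)$, and $G/\Lambda=\PGL_2(p)$ by
(A3). If $n\le p$, then $V$ is uniserial for $\U$, and hence for $G_0$. If
$n>p$, then $V$ is not simple, by Lemma \ref{l:local}(a) and Proposition
\ref{p:SL2}; so $V|_{G_0}$ has the form $V_2/V_{p-1}$ by Lemmas
\ref{l:submodule} and \ref{l:local}(a). In both cases, $V|_{G_0}$ is a quotient
of one of the projective covers in Proposition \ref{p:SL2}. This gives the
modules in the table, each determined by its shape.

By Lemma \ref{l:factor}(b), $G$ acts faithfully on a composition factor $V_i$
with $i\ge2$. Since $G/\Lambda=\Aut(G_0)$, it is the full normalizer of $G_0$ in
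$\GL(V_i)$. So it is generated by $\Lambda$ and the image of $\GL_2(p)$ acting
on $V_i\otimes\det^{-\lfloor(i-1)/2\rfloor}$. Thus $G\cong\GL_2(p)$ if $i$ is
even, and $G\cong\Lambda\times\PGL_2(p)$ if $i$ is odd. Finally,
$C_{\GL(V)}(G_0)$ is the product of $\Lambda$ and a $p$-group by Lemma
\ref{l:local}(a), so we can take $\ov G=G$.
\end{proof}

\begin{Prop} \label{p:nonsimple}
Assume that $V$ is not simple, and that Proposition \ref{p:PSL2} does not
apply. Then either $p=3$, $G\cong\GL_2(3)$, and $V$ has the form $2/2$; or
$G=\ov G\cong\Lambda\times S_p$, and $V|_{A_p}$ is a submodule or a quotient of
the permutation module.
\end{Prop}

\begin{proof}
If $n>p$, then $G$ acts faithfully and admissibly on a composition factor of
dimension $2$, by Lemmas \ref{l:submodule} and \ref{l:factor}. So
$G\cong\GL_2(p)$. Hence $p=3$, and $V$ has the form $2/2$.

Now let $n\le p$, so that $V$ is a single Jordan block, and let $W$ be as in
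Lemma \ref{l:factor}(b). If $\dim W=2$, then $p=3$ and $G\cong\GL_2(3)$.
Otherwise, Propositions \ref{p:reduction}, \ref{p:finite} and \ref{p:small}
apply to $(G,W)$. In every case $\dim W>p/2$. So there is only one such factor,
and $O^{p'}(G)$ acts trivially on the others. By Lemma \ref{l:factor}(a),
$O^{p'}(G)$ has no non-trivial normal $p'$-subgroup. This excludes $\GL_2(3)$,
case (c) of Proposition \ref{p:reduction} (where $1\ne[R,\U]\le R\cap
O^{p'}(G)$), and all proper covers of simple groups. Writing $d=\dim W$, we are
left with
\[ G_0=A_p\ \ (d=p-2),\qquad J_1\ \ (p=11,\ d=7),\qquad
\PSU_3(3),\ \PSU_5(2),\ \PSU_3(4)\ \ (d=p-1). \]

In each case $W|_{G_0}$ is self-dual. So $V|_{G_0}$ or its dual has a
subquotient $\F_p/W$, which is again a single Jordan block. Let $h\in G_0$
satisfy $hxh^{-1}=x^r$. By Lemma \ref{l:weights}, $h$ acts as $r$ on
$W/[\U,W]$ and as $r^d$ on $C_W(\U)$. By self-duality, $r^{d+1}=1$. If $d=p-1$,
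this forces $r=1$ for all such $h$, contrary to Burnside's transfer theorem. In
$J_1$ we can take $r$ of order $10$, whereas $d+1=8$.

Hence $G_0=A_p$, and $G\cong\Lambda\times S_p$ by (A3) and its action on $W$. As
in the last proof, we can take $\ov G=G$. Since $A_p$ is perfect, no two
trivial factors of the uniserial module $V|_{A_p}$ are adjacent. So it has the
form $\F_p/W$, $W/\F_p$ or $\F_p/W/\F_p$. The permutation module is projective
and indecomposable, so it is both the projective cover and the injective hull
of $\F_p$. It therefore has $V|_{A_p}$ as a quotient or a submodule.
\end{proof}

\begin{thebibliography}{GLPSB}

\bibitem[Al]{Al} J. L. Alperin, \emph{Local representation theory}, Cambridge
Univ. Press (1986).

\bibitem[AKO]{AKO} M. Aschbacher, R. Kessar and B. Oliver, \emph{Fusion systems
in algebra and topology}, Cambridge Univ. Press (2011).

\bibitem[Atlas]{Atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker
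and R. A. Wilson, \emph{Atlas of finite groups}, Oxford Univ. Press (1985).

\bibitem[Be]{Be} D. J. Benson, \emph{Representations and cohomology I},
Cambridge Univ. Press (1991).

\bibitem[BZ]{BZ} H. I. Blau and J. Zhang, Linear groups of small degree over
fields of finite characteristic, J. Algebra 159 (1993), 358--386.

\bibitem[Cr]{Cr} D. A. Craven, Groups with a $p$-element acting with a single
non-trivial Jordan block on a simple module in characteristic $p$, J. Group
Theory 21 (2018), 719--787.

\bibitem[COS]{COS} D. A. Craven, B. Oliver and J. Semeraro, Reduced fusion
systems over $p$-groups with abelian subgroup of index $p$: II, Adv. Math. 322
(2017), 201--268. All references are to the text of arXiv:1606.05133.

\bibitem[GLS]{GLS} D. Gorenstein, R. Lyons and R. Solomon, \emph{The
classification of the finite simple groups, Number 3}, Amer. Math. Soc. (1998).

\bibitem[GLPSB]{GLPSB} V. Grazian, J. Lynd, C. Parker, J. Semeraro and M. van
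Beek, Modules with few Jordan blocks for rank $1$ groups of Lie type and
related groups, arXiv:2608.19791.

\bibitem[GHT]{GHT} R. Guralnick, F. Herzig and P. H. Tiep, Adequate subgroups
and indecomposable modules, J. Eur. Math. Soc. 19 (2017), 1231--1291.

\bibitem[HH]{HH} P. Hall and G. Higman, On the $p$-length of $p$-soluble groups
and reduction theorems for Burnside's problem, Proc. London Math. Soc. 6
(1956), 1--42.

\bibitem[HM]{HM} G. Hiss and G. Malle, Low-dimensional representations of
quasi-simple groups, LMS J. Comput. Math. 4 (2001), 22--63; corrigenda, 5
(2002), 95--126.

\bibitem[Ja]{Ja} C. Jansen, The minimal degrees of faithful representations of
the sporadic simple groups and their covering groups, LMS J. Comput. Math. 8
(2005), 122--144.

\bibitem[JLPW]{JLPW} C. Jansen, K. Lux, R. Parker and R. Wilson, \emph{An atlas
of Brauer characters}, Oxford Univ. Press (1995).

\bibitem[KL]{KL} P. Kleidman and M. Liebeck, \emph{The subgroup structure of
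the finite classical groups}, Cambridge Univ. Press (1990).

\bibitem[LS]{LS} V. Landazuri and G. M. Seitz, On the minimal degrees of
projective representations of the finite Chevalley groups, J. Algebra 32
(1974), 418--443.

\bibitem[O]{O} B. Oliver, Simple fusion systems over $p$-groups with abelian
subgroup of index $p$: I, J. Algebra 398 (2014), 527--541.

\bibitem[OR]{OR} B. Oliver and A. Ruiz, Reduced fusion systems over $p$-groups
with abelian subgroup of index $p$: III, arXiv:1708.08710.

\bibitem[SZ]{SZ} G. M. Seitz and A. E. Zalesskii, On the minimal degrees of
projective representations of the finite Chevalley groups, II, J. Algebra 158
(1993), 233--243.

\bibitem[Wi]{Wi} H. Wielandt, \emph{Finite permutation groups}, Academic Press
(1964).

\end{thebibliography}

\end{document}
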